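\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Non-monotone viscoplasticity]{Global existence for quasistatic
viscoplasticity with non-monotone flow rules}
\author{Claude}
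\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quasistatic evolution of a viscoplastic body with internal
variables at small strains. The existence theory for such systems rests on
the monotonicity of the flow rule, which most engineering models lack. We
prove global existence for large data when the flow rule is only locally
Lipschitz continuous and satisfies a coercivity inequality of Orlicz type.
Any power growth, and also exponential growth, is allowed. The flow rule need
not be monotone or derive from a potential, and no regularizing term is added.
This answers Alber's existence question for pre-monotone models in the
quasistatic, coercive case. The proof uses a Young measure on the space of time
histories. A div-curl lemma and a chain-rule formula show that this measure is
a Dirac mass at almost every material point. The result applies to Chaboche's
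model, with hardening or softening, and to hyperbolic sine laws with an evolving
drag stress.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Models with internal variables} are the standard description of the
inelastic behaviour of metals. At small strains and without inertia they read
\begin{equation}\label{alber}
 -\dv\sigma=b,\qquad \sigma=\D(\ep(u)-Bz),\qquad z_t=g(\xi),\quad
 \xi:=B^T\sigma-Lz .
\end{equation}
Here $u$ is the displacement, $\ep(u)$ its symmetric gradient, $\sigma$ the
stress and $\D$ the elasticity tensor. The vector $z$ collects the internal
variables, $Bz$ is the plastic strain, and the matrix $L\ge0$ describes linear
hardening. Alber~\cite{Alber} distinguishes two classes of flow rules. A rule is
\emph{pre-monotone} if $g(\xi)\cdot\xi\ge0$, which is what the second law of
thermodynamics requires. It is of \emph{monotone type} if, in addition, $g$ is a
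monotone map.

The second class is well understood. After the classical work of Duvaut and
Lions~\cite{DL} and Suquet~\cite{Suquet}, general existence theorems were proved
by Alber and Che{\l}mi\'nski~\cite{Alber,Ch01,AC1,AC2}. Monotone rules with
Orlicz growth are treated in~\cite{Klawe}. However, it was shown
in~\cite{Alber} that very few of the models used in engineering are of monotone
type, and the existence problem for the larger class was left open there.

Let us recall what is known without monotonicity. If $g$ is globally Lipschitz
continuous, then \eqref{alber} is an ordinary differential equation in $L^2$
(see~\cite{IS}). One can also handle Lipschitz perturbations of monotone rules,
and rules that become monotone after a change of variables~\cite{Alber,Ch01}.
The Bodner--Partom model, whose plastic strain rate is bounded, has been treated
by means of its special structure~\cite{CG}. For the nonlinear kinematic
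hardening of Armstrong and Frederick, in its rate-independent form, the results
of~\cite{Ch03,FS,CNO} weaken the notion of solution or regularize the model. We
are not aware of a general existence theorem for non-monotone rules of
superlinear growth. Minty's method is then unavailable. Gronwall's lemma in
$L^2$ fails too, because the stress is not known to be bounded and the Lipschitz
constant of $g$ grows with the stress. Finally, the map $z\mapsto\sigma$ is a
nonlocal operator of order zero, so it provides no compactness.

In the present paper we consider the more general evolution law
\begin{equation}\label{law}
 z_t=g(x,\sigma,\xi,z,a,y),\qquad a_t=|z_t|,\qquad y_t=h(x,\sigma,\xi,z,a,y).
\end{equation}
The scalar $a$ is the accumulated inelastic strain. The vector $y$ contains
further variables, such as back stresses, a drag stress or a temperature. We
prove global existence when $g$ and $h$ are locally Lipschitz continuous and
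satisfy one coercivity inequality (Theorem~\ref{thm:main}). For \eqref{alber}
with power growth it suffices that
\begin{equation}\label{power}
 g(\xi)\cdot\xi\ge c|\xi|^{m+1}-C,\qquad |g(\xi)|\le C(1+|\xi|^m)
\end{equation}
for some $m>0$. Thus monotonicity can be dropped altogether under the usual
coercivity and growth conditions. The sign condition alone does not suffice
(Remark~\ref{rem:sign}). We do not treat inertia or rate-independent rules, and
we make no claim about uniqueness.

The proof exploits the fact that the stress depends nonlocally on $z$, whereas
its \emph{oscillations} depend only locally on those of $z$. We regard an
approximate solution as a map which assigns to each point $x$ a whole time
history, and we consider the Young measure $\nu_x$ generated by these maps. A
singular integral estimate shows that $\nu_x$ is carried by bounded histories,
which solve \eqref{law} exactly. A div-curl lemma shows that, under $\nu_x$, the
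stress at one time and the strain at any other time are uncorrelated. This
yields an energy identity for the fluctuations at the single point $x$.
Gronwall's lemma can then be applied for each $x$ separately, with a constant
that depends on $x$ in an arbitrary way.

Propagating compactness through an evolution inequality for the defect is a
known idea in viscoelasticity~\cite{FD} and in fluid mechanics~\cite{LM}. Young
measures that record correlations between different times appear
in~\cite{DDMM}. The new point here is the exact identity at a single material
point. It requires neither a local energy balance nor any control of
concentrations.

Section~\ref{sec:prelim} collects the known facts that we use, and
Section~\ref{sec:main} states the assumptions and the main result.
Section~\ref{sec:flow} contains estimates for the flow rule. The div-curl lemma
is proved in Section~\ref{sec:divcurl} and the chain-rule formula in
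Section~\ref{sec:chain}. These are combined in Section~\ref{sec:proof}. Concrete
models are discussed in Section~\ref{sec:appl}.

\smallskip\noindent
{\bf Notation.} Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz
domain, $T>0$ is arbitrary and $Q=\Omega\times(0,T)$. We write $\Sy$ for the
symmetric $d\times d$ matrices, $\tau_D$ for the trace-free part of
$\tau\in\Sy$, and a dot for all Euclidean scalar products. If $U$ is a ball,
$kU$ is the concentric ball with $k$ times the radius. The positive constants
$c,C$ may change at each occurrence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Young functions}
By a \emph{Young function} we mean a convex function
$M:[0,\infty)\to[0,\infty)$ with $M(0)=0$. Its conjugate is
$M^*(r)=\sup_{r'\ge0}(rr'-M(r'))$, and it is finite if $M$ is superlinear. A
function $M$ is \emph{doubling} if $M(2r)\le CM(r)$ for all $r\ge0$. For a
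doubling Young function and $c,\delta>0$, Young's inequality gives
\begin{equation}\label{young}
 rr'\le\delta M^*(cr)+\delta M\big(r'/(c\delta)\big)
 \le\delta M^*(cr)+C_{c,\delta}M(r')
\end{equation}
(cf.~\cite[Lemma 4.1]{AS}).

\subsection{Fields with integrable strain}\label{ss:LD}
Let $LD(\Omega)=\{v\in L^1(\Omega;\R^d):\ep(v)\in L^1\}$; see~\cite{Temam}. This
space embeds compactly into $L^1$ and has a continuous trace operator into
$L^1(\partial\Omega)$. If $v$ vanishes on a fixed nonempty open part of
$\partial\Omega$, then $\|v\|_{L^1}\le C\|\ep(v)\|_{L^1}$. On a ball $U$ of
radius $\rho$ there is a rigid displacement $r$, that is, an affine map with
$\ep(r)=0$, such that
\begin{equation}\label{poinc}
 \|v-r\|_{L^1(U)}\le C\rho\,\|\ep(v)\|_{L^1(U)} .
\end{equation}
If $\ep(v)\in L^q$ with $1<q<\infty$, then $v\in W^{1,q}$ and Korn's inequality
holds.

\subsection{Young measures}
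Let $\X$ be a separable Banach space. A sequence of measurable maps
$\omega_n:\Omega\to\X$ is \emph{tight} if for each $\delta>0$ there is a compact
set which contains $\omega_n(x)$, for every $n$, outside a set of points $x$ of
measure at most $\delta$. Sequences that converge a.e.\ are tight, and so are
sums of two tight sequences.

\begin{prop}[See~\cite{Balder}]\label{prop:YM}
A tight sequence has a subsequence which generates a measurable family
$(\nu_x)_{x\in\Omega}$ of probability measures on $\X$, in the following sense.
\begin{enumerate}
\item[(i)] If $f(x,\omega)$ is a Carath\'eodory function and
$f(\cdot,\omega_n)$ is bounded and equi-integrable in $L^1(\Omega)$, then
$f(\cdot,\omega_n)$ converges weakly in $L^1(\Omega)$ to
$x\mapsto\int f(x,\omega)\dd\nu_x$.
\item[(ii)] If $f\ge0$ is jointly measurable and lower semicontinuous in
$\omega$, then
$\int_\Omega\int f\dd\nu_x\dd x\le\liminf_n\int_\Omega f(x,\omega_n(x))\dd x$.
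\item[(iii)] If $\nu_x=\delta_{\omega(x)}$ for a.e.\ $x$, then
$\omega_n\to\omega$ in measure.
\end{enumerate}
\end{prop}

\section{Assumptions and main result}\label{sec:main}

\subsection{The elastic structure and the data}
Let $\Gamma$ be a nonempty relatively open subset of $\partial\Omega$, and set
$V=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\Gamma\}$.

\begin{assu}\label{hp:el}
\begin{enumerate}
\item[(a)] The maps $\D(x):\Sy\to\Sy$ are symmetric, uniformly bounded and
uniformly positive definite. Moreover, $\D$ is locally constant on an open set
$\Omega_0\subset\Omega$ of full measure.
\item[(b)] The map $B:\R^k\to\Sy$ is linear, and $L$ is a symmetric positive
semidefinite $k\times k$ matrix. One of the following holds for all $z\in\R^k$
and $\sigma\in\Sy$:
\begin{enumerate}
\item[(b1)] $|Bz|^2\le C\,Lz\cdot z$;
\item[(b2)] $\tr Bz=0$ and $|\sigma_D|\le C|B^T\sigma-Lz|$.
\end{enumerate}
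\item[(c)] The data satisfy $z_0\in L^2(\Omega;\R^k)$,
$y_0\in L^2(\Omega;\R^\ell)$, $w\in H^1(0,T;H^1(\Omega;\R^d))$ and
$\Sigma\in H^1(0,T;L^2(\Omega;\Sy))$, with $B^T\Sigma\in L^\infty(Q)$.
\end{enumerate}
\end{assu}

Condition (a) covers homogeneous bodies, composites and polycrystals. Condition
(b1) describes the models in which linear hardening controls the plastic strain.
Condition (b2) covers incompressible plastic flow with no linear hardening at
all. The field $\Sigma$ represents the loads: the body force is $-\dv\Sigma$,
and the traction on $\partial\Omega\setminus\Gamma$ is the normal trace of
$\Sigma$. No smallness is required.

\subsection{The flow rule}
We abbreviate
\[
 s=(\sigma,\xi)\in\Sy\times\R^k,\qquad
 Z=(z,a,y)\in\R^k\times[0,\infty)\times\R^\ell,
\]
and we put $F=(g,|g|,h)$ and $Z_0=(z_0,0,y_0)$. Functions of $a$ are extended to
$a<0$ by their value at $a=0$.

\begin{assu}\label{hp:g}
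\begin{enumerate}
\item[(a)] The functions $g(x,s,Z)\in\R^k$ and $h(x,s,Z)\in\R^\ell$ are
measurable in $x$ and locally Lipschitz continuous in $(s,Z)$, uniformly in $x$.
\item[(b)] There are a doubling Young function $M$ with
$r\log(1+r)\le C(1+M(r))$, a continuous, nondecreasing, doubling function
$R:[0,\infty)\to[0,\infty)$, and a constant $C_0\ge1$ such that, for all
arguments,
\begin{equation}\label{coer}
 M(|g|)+R(a)|g|+M^*\Big(\Big(\frac{|\xi|}{C_0}-R(a)\Big)_+\Big)+|h|\le C_0W,
\end{equation}
where $W=W(x,s,Z):=\xi\cdot g+C_0(1+|s|^2)$.
\end{enumerate}
\end{assu}

The function $R$ allows for unbounded isotropic hardening, and it may vanish
identically. The lower bound on $M$ permits $g$ to grow exponentially. Note that
$W\ge0$, and that \eqref{coer} remains true if $C_0$ is increased.

\subsection{Main result}
The problem to be solved is
\begin{gather}
 \sigma=\D(\ep(u)-Bz),\quad u=w\text{ on }\Gamma,\quad
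 \int_\Omega(\sigma-\Sigma)\cdot\ep(v)\dd x=0\ \ \forall v\in V,\label{eq:el}\\
 Z_t=F(x,s,Z),\qquad s=(\sigma,B^T\sigma-Lz),\qquad Z(0)=Z_0.\label{eq:ode}
\end{gather}
Its energy is
$\En=\frac12\int_\Omega\big(\D^{-1}(\sigma-\Sigma)\cdot(\sigma-\Sigma)
+Lz\cdot z\big)\dd x$.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{hp:el} and~\ref{hp:g} hold. Then there exist
\begin{gather*}
 u\in L^\infty(0,T;LD(\Omega)),\qquad \sigma\in L^\infty(0,T;L^2(\Omega)),\\
 Z\in W^{1,1}(0,T;L^1(\Omega))
\end{gather*}
which satisfy \eqref{eq:el} for every $t\in[0,T]$ and \eqref{eq:ode} a.e.\ in
$Q$. All the terms in \eqref{coer} are integrable over $Q$ along this solution.
For a.e.\ $x$, the function $\sigma(x,\cdot)$ is essentially bounded and
$Z(x,\cdot)$ is Lipschitz continuous. If $\xi\cdot g$ is bounded below, then for
every $t\in[0,T]$
\begin{equation}\label{energy}
\begin{split}
 \En(t)+\int_0^t\!\!\int_\Omega\xi\cdot z_t
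 \le\En(0)&+\int_0^t\!\!\int_\Omega B^T\Sigma\cdot z_t\\
 &+\int_0^t\!\!\int_\Omega(\sigma-\Sigma)\cdot(\ep(w_t)-\D^{-1}\Sigma_t).
\end{split}
\end{equation}
\end{thm}

\begin{rem}\label{rem:sign}
Inequality \eqref{coer} cannot be replaced by $\xi\cdot g\ge0$. Take $k=2$,
$B=0$, $L=I$ and $g(\xi)=|\xi|^2\xi^\perp$. Then $|z|$ is constant in time, so
that $|z_t|=|z_0|^3$. This is not integrable if $z_0\notin L^3(\Omega)$.
\end{rem}

\section{Some lemmas on the flow rule}\label{sec:flow}

In this section $x$ is fixed, and no constant depends on it. Since $M$ is
superlinear, \eqref{coer} gives
\begin{equation}\label{gsmall}
 |g|\le\delta W+C_\delta\qquad\text{for every }\delta>0 .
\end{equation}
If $|s|\le\rho$, then $W\le\rho|g|+C_\rho$. Hence \eqref{gsmall} and
\eqref{coer} imply
\begin{equation}\label{Fbdd}
 W+|F|\le C_\rho\qquad\text{whenever }|s|\le\rho,\text{ for all }Z .
\end{equation}

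The first lemma takes the place of monotonicity. Only one of the two states in
it has to be bounded. Put $j(Z)=\sqrt{1+|Z|^2}-1$ and $\gamma=1/(2C_0)$.

\begin{lem}[One-sided estimate]\label{lem:one}
Let $|\bar s|+|\bar Z|\le\rho$, and write $\bar g,\bar F$ for the values of
$g,F$ at $(x,\bar s,\bar Z)$. Then, for all $(s,Z)$,
\begin{equation}\label{one}
\begin{split}
 -(\xi-\bar\xi)\cdot(g-\bar g)&+\gamma\nabla j(Z-\bar Z)\cdot(F-\bar F)\\
 &\le C_\rho\big(|s-\bar s|^2+j(Z-\bar Z)\big).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We have $|\nabla j(Z)|\le\min\{1,|Z|\}$, and $j(Z)\ge|Z|^2/3$ for $|Z|\le1$. If
$|s-\bar s|+|Z-\bar Z|\le1$, then \eqref{one} follows from the local Lipschitz
continuity of $F$. Otherwise, we use $|F|\le2|g|+|h|$ and $\gamma|h|\le W/2$ to
bound the left-hand side by
\[
 -W+C_0(1+|s|^2)+(\rho+1)|g|+\tfrac12W+C_\rho(1+|s|).
\]
By \eqref{gsmall}, this is at most $C_\rho(1+|s-\bar s|^2)$. In the present case
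the bracket on the right of \eqref{one} is bounded below by a positive absolute
constant, and \eqref{one} follows.
\end{proof}

From now on
\[
 \X=L^2(0,T;\Sy\times\R^k)\times C([0,T];\R^{k+1+\ell}).
\]

\begin{df}
A \emph{history at $x$} is a pair $\omega=(s,Z)\in\X$ such that
$s\in L^\infty(0,T)$, $\xi=B^T\sigma-Lz$ a.e., and
$Z(t)=Z_0(x)+\int_0^tF(x,s,Z)\dd t'$ for all $t$. For a history we set
\[
 \W=\W(x,\omega)=\int_0^T\big(W(x,s,Z)+|s|^2\big)\dd t .
\]
\end{df}

Let $\Lambda(a)=\int_0^aR$, which is a doubling Young function, and define
\begin{equation}\label{defN}
 N(r)=\inf\big\{M(r_1)+\Lambda(r_1)+r_2^2:\ r_1,r_2\ge0,\ r_1+r_2=r\big\}.
\end{equation}
Then $N$ is a doubling Young function with $N(r)\le r^2$, and its conjugate
$N^*(r)=(M+\Lambda)^*(r)+r^2/4$ is finite. For a function $f$ on $(0,T)$,
extended by zero to $t<0$, we write
$f^\delta(t)=\delta^{-1}\int_{t-\delta}^tf$.

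\begin{lem}[Duality along a history]\label{lem:dual}
There are $c,C>0$ such that, for every history and every $\delta>0$,
\begin{gather}
 \int_0^T|\xi||z_t|\dd t+\int_0^T|\xi^\delta||(z_t)^\delta|\dd t
 +a(T)\int_0^T|\xi|\dd t\le C\W,\label{dual1}\\
 N(a(T))+N^*\Big(c\int_0^T|\xi|\dd t\Big)\le C\W .\label{dual2}
\end{gather}
\end{lem}

\begin{proof}
Put $A=a(T)=\int_0^T|z_t|$ and $\eta=(|\xi|/C_0-R(a))_+$. Let $\bar\eta$ be the
mean of $\eta$ over $(0,T)$. Since $\int_0^TR(a)|z_t|=\Lambda(A)$, integration
of \eqref{coer} gives
\[
 \int_0^T\big(M(|z_t|)+M^*(\eta)\big)\dd t+\Lambda(A)\le C_0\W .
\]
By Jensen's inequality and the doubling property,
$M(A)+M^*(\bar\eta)\le C\W$. Moreover,
$\Lambda^*(R(A))\le AR(A)\le\Lambda(2A)\le C\W$. Since $a$ and $R$ are
nondecreasing, we have $|\xi|\le C_0(R(A)+\eta)$. The inequalities of Young and
Jensen now give
\[
 \int_0^T|\xi^\delta||(z_t)^\delta|\dd t
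 \le C_0AR(A)+C_0\int_0^T\big(M^*(\eta)+M(|z_t|)\big)\dd t\le C\W .
\]
The first term in \eqref{dual1} is estimated in the same way. The third is at
most $C_0T(AR(A)+M(A)+M^*(\bar\eta))$.

For \eqref{dual2}, note that $N(A)\le M(A)+\Lambda(A)$. With $c=1/(2C_0T)$,
convexity gives
\[
 (M+\Lambda)^*\Big(c\int_0^T|\xi|\dd t\Big)
 \le\tfrac12\Lambda^*(R(A))+\tfrac12M^*(\bar\eta).
\]
Finally, $(\int_0^T|\xi|)^2\le T\W$.
\end{proof}

\section{A div-curl lemma for Young measures}\label{sec:divcurl}

We have to show that stress and strain are uncorrelated. The classical div-curl
lemma does not suffice, for three reasons. The product may concentrate, only the
trace-free part of the stress is in duality with the strain, and Korn's
inequality fails in $L\log L$. We therefore use a truncation which involves only
the symmetric gradient and preserves the constraint $\dv v=0$. It is a variant
of the Lipschitz truncation of Acerbi and Fusco~\cite{AF}. See~\cite{Ebobisse}
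for symmetric gradients and~\cite{BDF} for local corrections of the divergence.

\begin{lem}[Truncation]\label{lem:trunc}
Let $U=2U'$ be a ball and let $2<q<\infty$. Let $v\in LD(U)$ satisfy $\dv v=0$
and $\|\ep(v)\|_{L^1(U)}\le A$. For every $\lambda\ge\lambda_0(A,U)$ there are
an open set $O$ and a field $v^\lambda\in LD(U')$ with $\dv v^\lambda=0$ such
that
\begin{gather}
 \ep(v^\lambda)=\ep(v)\ \text{ and }\ |\ep(v)|\le\lambda
 \quad\text{a.e.\ in }U'\setminus O,\label{tr1}\\
 \int_{O\cap U'}|\ep(v^\lambda)|^q\dd x\le C\lambda^q|O|,\qquad
 |O|\le\frac C\lambda\int_U\Big(|\ep(v)|-\frac\lambda2\Big)_+\dd x .\label{tr2}
\end{gather}
Here $C$ depends only on $d$ and $q$.
\end{lem}

\begin{proof}
Let $O$ be the set where the uncentred maximal function of $|\ep(v)|1_U$ exceeds
$\lambda$. The bound on $|O|$ follows from the weak type inequality, and
$|\ep(v)|\le\lambda$ a.e.\ outside $O$.

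Take a Whitney covering of $O$ by balls $U_i$ with centres $x_i$ and radii
$\rho_i=\dist(x_i,\R^d\setminus O)/100$, such that the balls $10U_i$ have
bounded overlap. Let $\varphi_i\in C_c^\infty(U_i)$ be a partition of unity on
$O$ with $|\nabla\varphi_i|\le C/\rho_i$. Call $i$ and $l$ neighbours if
$U_i\cap U_l\ne\emptyset$. In that case $\rho_i\le2\rho_l$ and
$U_i\subset5U_l$. Only the indices in $J=\{l:5U_l\cap U'\neq\emptyset\}$ and
their neighbours will occur. Since $\rho_i^d\le CA/\lambda$, we have
$5U_i\subset U$ for all these indices when $\lambda_0$ is large.

The ball $101U_i$ meets the complement of $O$. Hence \eqref{poinc} provides
rigid displacements $r_i$ with
\begin{equation}\label{ri}
 \int_{5U_i}|v-r_i|\dd x\le C\rho_i\int_{5U_i}|\ep(v)|\dd x
 \le C\lambda\rho_i|U_i| .
\end{equation}
For neighbours, the affine map $r_i-r_l$ therefore satisfies
$|r_i-r_l|\le C\lambda\rho_l$ on $U_l$. By \eqref{ri}, the series
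\[
 \tilde v=v+\sum_i\varphi_i(r_i-v)
\]
converges absolutely in $LD(U')$, and $\ep(\tilde v)=\ep(v)$ a.e.\ outside $O$.
In $U_l\cap U'$ we have $\tilde v=r_l+\sum_i\varphi_i(r_i-r_l)$, so that
$|\ep(\tilde v)|\le C\lambda$. Also $\dv\tilde v=f1_O$ in $U'$, where
$f=\sum_i\nabla\varphi_i\cdot r_i$ satisfies $|f|\le C\lambda$ on $U_l$ for
$l\in J$.

It remains to remove this divergence. Put
$c_{il}=\int\varphi_l\nabla\varphi_i\cdot(r_i-v)\dd x$. These numbers vanish
unless $i$ and $l$ are neighbours, and $|c_{il}|\le C\lambda|U_l|$. Since
$\sum_i\nabla\varphi_i=0$ in $O$ and $\dv(r_i-v)=0$,
\[
 \sum_ic_{il}=\int\varphi_lf\dd x,\qquad \sum_lc_{il}=0 .
\]
Consequently the functions
\[
 f_l=\varphi_lf-\sum_ic_{il}|U_i|^{-1}1_{U_i},\qquad l\in J,
\]
have mean zero, vanish outside $5U_l$ and are bounded by $C\lambda$. Their sum
equals $f1_O$ in $U'$, because every neighbour of a ball that meets $U'$ belongs
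to $J$. Bogovski\u\i's theorem~\cite[Chap.~III]{Galdi} gives
$b_l\in W^{1,q}_0(5U_l)$ with $\dv b_l=f_l$ and
$\int|\nabla b_l|^q\le C\lambda^q|U_l|$. The balls $5U_l$ lie in $O$ and have
bounded overlap. Hence $v^\lambda=\tilde v-\sum_{l\in J}b_l$ has the required
properties.
\end{proof}

\begin{prop}[Div-curl lemma]\label{prop:divcurl}
Let $U=2U'$ be a ball. Let $(\tau_n)$ be bounded in $L^2(U;\Sy)$ with
$\dv\tau_n=0$. Let $(u_n)$ be bounded in $LD(U)$, with $(\ep(u_n))$
equi-integrable and $(\dv u_n)$ bounded in $L^2(U)$. Suppose that
$(\tau_n,\ep(u_n))$ generates a Young measure $\mu_x$ with
\begin{equation}\label{modular}
 \int_U\int\big(N(|e|)+N^*(c|\tau_D|)\big)\dd\mu_x(\tau,e)\dd x<\infty
\end{equation}
for some $c>0$ and some superlinear doubling Young function $N$ with
$N(r)\le r^2$. Put $\bar\tau(x)=\int\tau\dd\mu_x$. Then
\[
 \int(\tau-\bar\tau(x))\cdot e\dd\mu_x(\tau,e)=0\qquad\text{for a.e.\ }x\in U'.
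\]
\end{prop}

Note that \eqref{modular} is required of the Young measure only, and not of the
sequence.

\begin{proof}
We have $\tau_n\rightharpoonup\bar\tau$ in $L^2$ and $\dv\bar\tau=0$. Let
$\varphi\in C_c^\infty(U')$. For every sequence $(\phi_n)$ bounded in $H^1(U')$,
Rellich's theorem gives
\begin{equation}\label{basic}
 \int\varphi\,(\tau_n-\bar\tau)\cdot\ep(\phi_n)\dd x
 =-\int(\tau_n-\bar\tau)\nabla\varphi\cdot\phi_n\dd x\to0 .
\end{equation}
Write $u_n=\psi_n+v_n$ with $\psi_n=\nabla\Delta^{-1}(1_U\dv u_n)$. Then
$(\psi_n)$ is bounded in $H^1(U)$, $\dv v_n=0$, and $(\ep(v_n))$ is
equi-integrable. Along a subsequence, $(\tau_n,\ep(\psi_n),\ep(v_n))$ generates
a Young measure $\hat\mu_x$ in the variables $(\tau,e_1,e_2)$, and $e=e_1+e_2$.
We treat $e_1$ and $e_2$ separately.

By the decomposition lemma~\cite[Lemma 1.2]{FMP}, along a subsequence there are
$\psi_n'$, bounded in $H^1(U)$, such that $(|\nabla\psi_n'|^2)$ is
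equi-integrable and $|\{\nabla\psi_n'\ne\nabla\psi_n\}|\to0$. Replacing $\psi_n$
by $\psi'_n$ does not change the Young measure, and
$(\tau_n-\bar\tau)\cdot\ep(\psi_n')$ is equi-integrable. So \eqref{basic} gives
$\int(\tau-\bar\tau)\cdot e_1\dd\hat\mu_x=0$ a.e.\ in $U'$.

The variable $e_2$ is trace-free. Put $\vartheta=(\tau-\bar\tau)_D$ and
$\vartheta_n=(\tau_n-\bar\tau)_D$. By \eqref{modular}, Jensen's inequality and
the properties of $N$,
\begin{equation}\label{modular2}
 \int_U\int\big(N(|e_2|)+N^*(c|\vartheta|/2)\big)\dd\hat\mu_x\dd x<\infty .
\end{equation}
In particular, $|\vartheta||e_2|$ is integrable. Choose $q>2$ such that
$N(\theta r)\le C\theta^qN(r)$ for $\theta\ge1$. For large $\lambda$, let
$v_n^\lambda$ and $O_n$ be given by Lemma~\ref{lem:trunc}. Let $P_\lambda$ be
the projection of $\Sy$ onto the closed ball of radius $\lambda$, and set
\[
 d_n=\ep(v_n^\lambda)-P_\lambda\ep(v_n)\quad\text{in }U'.
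\]
By \eqref{tr1} and \eqref{tr2}, $d_n$ vanishes outside $O_n$ and
$\int|d_n|^q\le C\lambda^q|O_n|$. Hence
$\int N(|d_n|)\le CN(\lambda)|O_n|$. Since $N(r)/r$ is nondecreasing and $N$ is
doubling, \eqref{tr2} and Proposition~\ref{prop:YM}(i) yield
\begin{align*}
 \limsup_n\int_{U'}N(|d_n|)\dd x
 &\le C\frac{N(\lambda)}\lambda
 \int_U\int\Big(|e_2|-\frac\lambda2\Big)_+\dd\hat\mu_x\dd x\\
 &\le C\int_U\int_{\{|e_2|>\lambda/2\}}N(|e_2|)\dd\hat\mu_x\dd x
 =:\beta(\lambda).
\end{align*}
By \eqref{modular2}, $\beta(\lambda)\to0$ as $\lambda\to\infty$.

Fix $\lambda$. The sequence $(\vartheta_n)$ is bounded in $L^2$ and $(d_n)$ is
bounded in $L^q$. So the integral of $|\vartheta_n||d_n|$ over
$\{|\vartheta_n|>K\}$ tends to zero as $K\to\infty$, uniformly in $n$. We apply
\eqref{young} to the product $\min\{|\vartheta_n|,K\}\,|d_n|$, and let first
$n\to\infty$ and then $K\to\infty$. With \eqref{modular2} we obtain
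\begin{equation}\label{err}
 \limsup_n\int_{U'}|\vartheta_n||d_n|\dd x\le C\delta+C_\delta\beta(\lambda)
 \qquad\text{for every }\delta>0,
\end{equation}
with constants independent of $\lambda$.

By Korn's inequality, $(v_n^\lambda)_n$ is bounded in $H^1(U')$ modulo rigid
displacements. Since $\ep(v_n^\lambda)$ is trace-free, \eqref{basic} shows that
$\int\varphi\,\vartheta_n\cdot\ep(v_n^\lambda)\to0$. Together with \eqref{err}
and Proposition~\ref{prop:YM}(i), this gives
\[
 \Big|\int\varphi\int\vartheta\cdot P_\lambda e_2\dd\hat\mu_x\dd x\Big|
 \le\|\varphi\|_{L^\infty}\big(C\delta+C_\delta\beta(\lambda)\big).
\]
Let $\lambda\to\infty$, using dominated convergence, and then $\delta\to0$. It
follows that $\int\vartheta\cdot e_2\dd\hat\mu_x=0$ a.e.\ in $U'$.
\end{proof}

\section{Chain-rule formula}\label{sec:chain}

In this section $x$ is again fixed. Let $\nu$ be a probability measure on $\X$
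which is concentrated on histories at $x$. We denote integration with respect to
$\nu$ by $\E$, and we write $\tilde f=f-\E f$. For an interval $I\subset(0,T)$
we put $f_I=\int_If\dd t$. We assume that
\begin{equation}\label{mom}
 \E\big(\|s\|_{L^\infty(0,T)}+\W\big)<\infty
\end{equation}
and that, for all intervals $I,J\subset(0,T)$ with rational endpoints,
\begin{equation}\label{orth}
 \E\big[\tilde\sigma_I\cdot(\D^{-1}\sigma_J+Bz_J)\big]=0 .
\end{equation}
We have $|z-z_0|\le a(T)$, which is $\nu$-integrable by \eqref{gsmall}. Also
$Lz\cdot z\le C|Lz|^2\le C|s|^2$. Hence
\[
 X:=(\D^{-1/2}\tilde\sigma,L^{1/2}\tilde z)\in L^2(0,T;L^2(\nu)),
\]
and $|\tilde s|\le C|X|$.

In the next formula, $\xi$ and $z_t$ are in duality only through modulars
integrated over time and $\nu$. A chain rule under space-time modular bounds was
proved in~\cite[Theorem 7.1]{AS} for convex functionals, when the Young function
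and its conjugate are both doubling. Here the conjugate need not be doubling,
but the energy is quadratic, and averaging in time is enough.

\begin{prop}[Chain rule for the fluctuations]\label{prop:chain}
For a.e.\ $t\in(0,T)$,
\begin{equation}\label{chain}
 \tfrac12\E|X(t)|^2=-\int_0^t\E\big[\tilde\xi\cdot z_t\big]\dd t' .
\end{equation}
\end{prop}

\begin{proof}
Insert $B^T\tilde\sigma=\tilde\xi+L\tilde z$ in \eqref{orth}. Since fluctuations
have mean zero, we obtain
\begin{equation}\label{orth2}
 \E[X_I\cdot X_J]=-\E\big[\tilde\xi_I\cdot(z-z_0)_J\big].
\end{equation}
The function $a(T)\int_0^T|\tilde\xi|\dd t$ is $\nu$-integrable by \eqref{dual1}
and \eqref{mom}. By dominated convergence, \eqref{orth2} therefore holds for all
intervals. Extending $X$, $\tilde\xi$ and $z-z_0$ by zero to $t<0$, we get
\[
 \E\big[X^\delta(t)\cdot X^\delta(t')\big]
 =-\E\big[\tilde\xi^\delta(t)\cdot(z-z_0)^\delta(t')\big]
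 \qquad\text{for all }t,t'\in[0,T].
\]
We have $X^\delta\in H^1(0,T;L^2(\nu))$ and $X^\delta(0)=0$. For each history,
$(z-z_0)^\delta$ is of class $C^1$, and its derivative $(z_t)^\delta$ is bounded
by $a(T)/\delta$. So both sides can be differentiated with respect to $t'$ at
every point where $X^\delta$ is differentiable. We then put $t=t'$ and
integrate, which gives
\[
 \tfrac12\E|X^\delta(t)|^2
 =-\E\int_0^t\tilde\xi^\delta\cdot(z_t)^\delta\dd t' .
\]
Let $\delta\to0$. The left-hand side converges at every Lebesgue point of $X$.
The inner integral on the right converges for each history, because $\tilde\xi$
and $z_t$ are bounded in time. By \eqref{dual1} it is dominated by
$C\W+a(T)\|\E\xi\|_{L^\infty}$, which is $\nu$-integrable. The same bound
justifies Fubini's theorem in the limit.
\end{proof}

\begin{thm}[Rigidity]\label{thm:rigid}
Under \eqref{mom} and \eqref{orth}, $\nu$ is a Dirac mass.
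\end{thm}

\begin{proof}
By \eqref{mom}, $\bar s:=\E s$ belongs to $L^\infty(0,T)$. Let $\bar Z$ be the
solution of
\[
 \bar Z_t=F(x,\bar s,\bar Z),\qquad\bar Z(0)=Z_0(x).
\]
It exists on $[0,T]$ by \eqref{Fbdd}. Choose $\rho$ with
$|\bar s|+|\bar Z|\le\rho$ a.e., and set
\[
 \Phi(t)=-\int_0^t\E\big[\tilde\xi\cdot z_t\big]\dd t'
 +\gamma\,\E\,j(Z(t)-\bar Z(t)).
\]
By \eqref{coer} and \eqref{mom} we have $\E\int_0^T|F|\dd t<\infty$. Hence
$\Phi$ is absolutely continuous, and $\Phi(0)=0$. By \eqref{chain},
\[
 \Phi=\tfrac12\E|X|^2+\gamma\,\E\,j(Z-\bar Z)
 \ge c\,\E\big[|s-\bar s|^2+j(Z-\bar Z)\big]\quad\text{a.e.\ in }(0,T).
\]
The function $\bar g=g(x,\bar s,\bar Z)$ does not depend on the history, so
$\E[\tilde\xi\cdot\bar g]=0$. Thus $\Phi'$ is the mean of the left-hand side of
\eqref{one}, and Lemma~\ref{lem:one} gives $\Phi'\le C_\rho\Phi$. By Gronwall's
lemma $\Phi\equiv0$, which means that $\nu=\delta_{(\bar s,\bar Z)}$.
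\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Approximation}
Let $\chi_n(s,Z)=\min\{1,(n+1-|(s,Z)|)_+\}$. We replace $F$ in \eqref{eq:ode} by
$\chi_nF$. By Assumption~\ref{hp:g}(a) and \eqref{Fbdd}, this function is
bounded and globally Lipschitz continuous in $(s,Z)$, uniformly in $x$. For
$z\in L^2$, the linear problem \eqref{eq:el} has a unique solution in
$H^1\times L^2$. It is a bounded linear function of $(z,w(t),\Sigma(t))$. The
Picard--Lindel\"of theorem in $L^2(\Omega)$ therefore gives a solution
$(u_n,\sigma_n,Z_n)$ of the modified problem, with
\[
 Z_n\in C^1([0,T];L^2),\qquad (u_n,\sigma_n)\in H^1(0,T;H^1\times L^2).
\]
We write $s_n=(\sigma_n,\xi_n)$ and $W_n=(\chi_nW)(x,s_n,Z_n)$.

\subsection{A priori estimates}
Test \eqref{eq:el} with $\partial_t(u_n-w)$, and use
$\ep(\partial_tu_n)=\D^{-1}\partial_t\sigma_n+B\partial_tz_n$. This shows that
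the approximate solution satisfies \eqref{energy} with equality. Denote its
energy by $\En_n$. We have
\[
 \xi_n\cdot\partial_tz_n\ge W_n-C_0(1+|s_n|^2),\qquad
 \int_\Omega|s_n|^2\dd x\le C(1+\En_n).
\]
By \eqref{gsmall}, $|B^T\Sigma\cdot\partial_tz_n|\le W_n/2+C$. By convexity,
$M(|\partial_tz_n|)\le C_0W_n$. Gronwall's lemma now gives
\begin{equation}\label{apriori}
 \sup_{[0,T]}\big(\En_n+\|s_n\|_{L^2}^2\big)
 +\iint_Q\big(W_n+M(|\partial_tz_n|)\big)\le C .
\end{equation}

In particular, $(\partial_tz_n)$ is equi-integrable. Along a subsequence it
converges weakly in $L^1(Q)$, and then $z_n(t)\rightharpoonup z(t)$ in
$L^1(\Omega)$ for every $t$. Moreover, $u_n(t)$ is bounded in $LD(\Omega)$ and
$\ep(u_n(t))$ is equi-integrable, uniformly in $n$ and $t$.

Fix $t$. The sequence $(u_n(t),\sigma_n(t))$ is weakly relatively compact in
$LD\times L^2$, and each cluster point solves \eqref{eq:el} with the datum
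$z(t)$. The difference $(v,\tau)$ of two cluster points satisfies
$\ep(v)=\D^{-1}\tau\in L^2$. Hence $v\in V$, and testing with $v$ gives $\tau=0$
and $v=0$. We conclude that
\begin{equation}\label{weak}
 (u_n(t),\sigma_n(t))\rightharpoonup(u(t),\sigma(t))
 \quad\text{in }LD\times L^2\quad\text{for every }t,
\end{equation}
and that the limit satisfies \eqref{eq:el}. It remains to verify \eqref{eq:ode}.

\subsection{Compactness of histories}
Define $\omega_n:\Omega\to\X$ by $\omega_n(x)=(s_n(x,\cdot),Z_n(x,\cdot))$.

\begin{lem}\label{lem:tight}
The sequence $(\omega_n)$ is tight. For every ball $U=2U'$ with
$U\Subset\Omega_0$,
\begin{equation}\label{supbound}
 \sup_n\int_{U'}\|s_n(x,\cdot)\|_{L^\infty(0,T)}\dd x<\infty .
\end{equation}
\end{lem}

\begin{proof}
The tensor $\D$ is constant on $U$. For this constant tensor and
$f\in L^2(\R^d;\Sy)$, let $\K f=\D\ep(v)$, where $\nabla v\in L^2(\R^d)$ and
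$\dv\D\ep(v)=\dv f$ in $\R^d$. Then $\K$ is a Fourier multiplier, homogeneous of
degree zero and smooth away from the origin. For $f$ supported in $U$, the
Calder\'on--Zygmund theory~\cite[Chap.~II]{Stein} gives
\[
 \int_U|\K f|\dd x\le C+C\int_U|f|\log(1+|f|)\dd x .
\]
Put $f_n=(\D Bz_n+\Sigma)1_U$, and decompose
\[
 \sigma_n=\sigma_n'+\sigma_n'',\qquad \sigma_n':=\K f_n-\D Bz_n
 \qquad\text{in }U\times[0,T].
\]
The function $f_n(0)$ does not depend on $n$. By \eqref{apriori} and the lower
bound on $M$, the derivatives $\partial_tf_n$ are bounded in $L\log L$.
Therefore
\begin{equation}\label{W11}
 (\sigma_n')\text{ and }(z_n)\text{ are bounded in }L^1(U;W^{1,1}(0,T)).
\end{equation}

By \eqref{eq:el}, $\sigma_n''(t)=\D\ep(\phi)$ for a field $\phi$ which solves
$\dv\D\ep(\phi)=0$ in $U$. Interior regularity for this elliptic system and
\eqref{poinc} give
\[
 \|\sigma_n''(t)\|_{C^1(\overline{U'})}\le C\|\sigma_n''(t)\|_{L^1(U)}\le C,
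\]
where we used \eqref{apriori} and \eqref{W11}. For each $t$, the sequence
$\sigma_n''(t)$ converges in the sense of distributions. This follows from
\eqref{weak} and the weak convergence of $z_n(t)$ in $L^1$, since $\K^*$ maps
test functions to bounded functions. Hence $\sigma_n''$ converges pointwise and
boundedly on $U'\times[0,T]$. In particular, $\sigma_n''(x,\cdot)$ converges in
$L^2(0,T)$ for every $x\in U'$.

Recall that $\xi_n=B^T\sigma_n-Lz_n$ and that $W^{1,1}(0,T)$ embeds compactly
into $L^2(0,T)$. We have thus proved \eqref{supbound} and the tightness of
$(s_n)$ on $U'$. Countably many balls $U'$ cover almost all of $\Omega$, so
$(s_n)$ is tight on $\Omega$. For the same reason, the measure of
\[
 \{x:\ \|s_n(x,\cdot)\|_{L^\infty}+|Z_0(x)|>\rho\}
\]
tends to zero as $\rho\to\infty$, uniformly in $n$. Outside this set,
$Z_n(x,\cdot)$ is bounded in $W^{1,\infty}(0,T)$ by \eqref{Fbdd}. The
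Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

The last argument also shows that
\begin{equation}\label{exit}
 \kappa_i:=\sup_n\big|\{x:\|(s_n,Z_n)(x,\cdot)\|_{L^\infty(0,T)}>i\}\big|\to0
 \quad\text{as }i\to\infty .
\end{equation}

\subsection{Convergence}
Let $(\nu_x)$ be the Young measure generated by a subsequence of $(\omega_n)$.
We check the hypotheses of Theorem~\ref{thm:rigid} for a.e.\ $x$.

\emph{Step 1: $\nu_x$ is concentrated on histories, and \eqref{mom} holds.} The
relation $\xi=B^T\sigma-Lz$ defines a closed subset of $\X$, which therefore
carries $\nu_x$. The $L^\infty$ norm is lower semicontinuous on $L^2$. So
\eqref{supbound} gives $\int\|s\|_{L^\infty}\dd\nu_x<\infty$ for a.e.\ $x$.
Consider the Carath\'eodory functions
\[
 f_i(x,\omega)=\min\Big\{1,\ \max_t\Big|Z(t)-Z_0(x)
 -\int_0^t(\chi_iF)(x,s,Z)\dd t'\Big|\Big\}.
\]
For $n\ge i$ we have $f_i(x,\omega_n(x))=0$ outside the set in \eqref{exit}.
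Hence $\int_\Omega\int f_i\dd\nu_x\dd x\le\kappa_i$. Along a bounded path,
$\chi_i=1$ for all large $i$. By Fatou's lemma, $\nu_x$ is concentrated on
histories at $x$.

Next, $\chi_iW\le\chi_nW$ for $n\ge i$. We apply
Proposition~\ref{prop:YM}(ii) to $\int_0^T(\chi_iW+|s|^2)\dd t$, use
\eqref{apriori}, and let $i\to\infty$. This gives
\begin{equation}\label{Wint}
 \int_\Omega\int\W\dd\nu_x\dd x<\infty,
\end{equation}
and \eqref{mom} follows.

\emph{Step 2: \eqref{orth} holds.} Fix intervals $I,J$ with rational endpoints.
On an arbitrary ball $U\subset\Omega$ we apply Proposition~\ref{prop:divcurl} to
the sequences $(\sigma_n-\Sigma)_I$ and $(u_n)_J$. The first is bounded in $L^2$
and divergence-free. The second is bounded in $LD$ and has equi-integrable
strains. Its divergence is bounded in $L^2$, because $Bz_n$ is bounded in $L^2$
in case (b1) and trace-free in case (b2). The Young measure $\mu_x$ is the image
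of $\nu_x$ under the map
\[
 \omega\mapsto(\tau,e)=\big((\sigma-\Sigma(x,\cdot))_I,\ \D^{-1}\sigma_J+Bz_J\big).
\]
In case (b1) we have $|Bz|\le C|s|$, so \eqref{modular} holds with $N(r)=r^2$ by
\eqref{Wint}. In case (b2) we have $|\Sigma_D|\le C|B^T\Sigma|\le C$, and
\[
 |\tau_D|\le C+C\int_0^T|\xi|\dd t,\qquad
 |e|\le C\big(|\sigma_J|+|z_0|+a(T)\big).
\]
Then \eqref{modular} holds with the function \eqref{defN}, by \eqref{dual2} and
\eqref{Wint}. In both cases we obtain \eqref{orth} for a.e.\ $x$. There are
countably many pairs $I,J$, so one null set serves for all of them.

\emph{Step 3: conclusion.} By Theorem~\ref{thm:rigid},
$\nu_x=\delta_{\omega(x)}$ for a.e.\ $x$, where $\omega(x)$ is a history at $x$.
By Proposition~\ref{prop:YM}(iii), $(s_n,Z_n)$ converges in measure on $Q$ to
the function $(s,Z)$ defined by $\omega$. Its components $\sigma$ and $z$ agree
with the weak limits found above. This proves \eqref{eq:ode} and the assertions
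about $\sigma(x,\cdot)$ and $Z(x,\cdot)$. By \eqref{Wint}, all the terms in
\eqref{coer} are integrable, and hence $Z_t\in L^1(Q)$.

Finally, let $\xi\cdot g$ be bounded below. Then $\xi_n\cdot\partial_tz_n$ is
bounded below and converges in measure to $\xi\cdot z_t$. We pass to the limit
in the energy identity of the approximate solutions. Fatou's lemma and the weak
lower semicontinuity of the energy give \eqref{energy}. \qed

\section{Applications}\label{sec:appl}

In most models the variables $y$ remain in a bounded set, and it is enough to
check the assumptions there.

\begin{cor}\label{cor:Y}
Let Assumption~\ref{hp:el} hold, and let $Y\subset\R^\ell$ be a closed convex
set with $y_0\in Y$ a.e. Suppose that Assumption~\ref{hp:g} holds for $y\in Y$.
Suppose also that $h\cdot\mathsf n\le0$ whenever $y\in\partial Y$ and
$\mathsf n$ is an outer normal to $Y$ at $y$. Then the conclusion of
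Theorem~\ref{thm:main} holds, and $y\in Y$ a.e.
\end{cor}

\begin{proof}
Replace $y$ in $g$ and $h$ by its projection $Py$ onto $Y$, and apply
Theorem~\ref{thm:main}. For a.e.\ $x$ we have
$\partial_t\frac12\dist(y,Y)^2=(y-Py)\cdot h\le0$, so that $y=Py$.
\end{proof}

\subsection{Rules with power growth}
Let $g=g(\xi)$ be locally Lipschitz continuous and satisfy \eqref{power}. Then
\eqref{coer} holds with $M(r)=r^{1+1/m}$, $R=0$ and $h=0$. We obtain the
following result for Alber's system.

\begin{thm}
Under Assumption~\ref{hp:el}, system \eqref{alber} has a global solution in the
sense of Theorem~\ref{thm:main} for every locally Lipschitz flow rule satisfying
\eqref{power}.
\end{thm}

If instead $|g|\le C(1+|s|)$ and $|h|\le C(1+|s|^2)$, then \eqref{coer} holds
with $M(r)=r^2$ and $R=0$. In this case no sign or coercivity condition is
needed.

\subsection{Chaboche's model}
Let $z=p$ be the trace-free plastic strain, $B$ the inclusion and $L=\kappa I$
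with $\kappa\ge0$. Then $\xi=\sigma_D-\kappa p$. Condition (b1) holds if
$\kappa>0$, and (b2) holds if $\kappa=0$. The model (see~\cite{Chaboche}) reads
\begin{equation}\label{chab}
\begin{gathered}
 p_t=\Big(\frac{f_+}K\Big)^m\frac{\xi-\alpha}{|\xi-\alpha|},\qquad
 f=|\xi-\alpha|-k_0-r-R(a),\qquad \alpha=\sum_{i=1}^{i_0}\alpha_i,\\
 \partial_t\alpha_i=c_ip_t-\gamma_i\alpha_i|p_t|,\qquad
 r_t=\beta(r_\infty-r)|p_t|,\qquad a_t=|p_t| .
\end{gathered}
\end{equation}
Here $m\ge1$, the constants $K,k_0,c_i,\gamma_i,\beta$ are positive, and
$r_\infty>-k_0$. A negative value of $r_\infty$ describes softening. The
function $R\ge0$ is locally Lipschitz continuous, nondecreasing and doubling.

\begin{thm}
Let Assumption~\ref{hp:el}(a),(c) hold. Suppose that initially
$|\alpha_i|\le c_i/\gamma_i$ and that $r$ lies between $0$ and $r_\infty$. Then
\eqref{eq:el}, \eqref{chab} has a global solution in the sense of
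Theorem~\ref{thm:main}.
\end{thm}

\begin{proof}
The stated bounds define a compact convex set $Y$ for
$y=(\alpha_1,\dots,\alpha_{i_0},r)$, and $h\cdot\mathsf n\le0$ on $\partial Y$.
On $Y$ the quantity $k_0+r$ is bounded away from zero, so $g$ and $h$ are
locally Lipschitz continuous. Since $\alpha$ is bounded,
\[
 \xi\cdot g\ge(f_++R(a)-C)|g|\ge c\,f_+^{m+1}+R(a)|g|-C .
\]
Moreover, $(|\xi|-R(a))_+\le f_++C$ and $|h|\le C|g|$. Hence \eqref{coer} holds
with the power function $M$ of exponent $1+1/m$, and Corollary~\ref{cor:Y}
applies.
\end{proof}

\subsection{Hyperbolic sine laws}
With $B$ as above and $L=0$, consider
\[
 p_t=A\Big(\sinh\frac{|\sigma_D|}y\Big)^m\frac{\sigma_D}{|\sigma_D|},\qquad
 y_t=H(y,|p_t|)\,|p_t|,\qquad 0<y_1\le y\le y_2,
\]
where $A>0$ and $m\ge1$. Assume that $H$ is bounded and locally Lipschitz
continuous, with $H(y_1,\cdot)\ge0\ge H(y_2,\cdot)$. This is a model of Anand's
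type~\cite{BKA} with a bounded drag stress $y$. Take $M(r)=r\log(1+r)$, so that
$M^*(r)\le re^r$. For $|\xi|\ge1$ we have
\[
 c\,e^{m|\xi|/y_2}\le|g|\le C\,e^{m|\xi|/y_1}.
\]
Hence $M(|g|)$, $|h|$ and $M^*(m|\xi|/y_2)$ are all bounded by
$C(1+|\xi||g|)=C(1+\xi\cdot g)$. Thus \eqref{coer} holds with $R=0$, and
Corollary~\ref{cor:Y} gives a global solution for all data as in
Assumption~\ref{hp:el} with $y_1\le y_0\le y_2$.

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, Semicontinuity problems in the calculus of
variations, \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{AS} G.~Akagi and G.~Schimperna, On a class of doubly-nonlinear
evolution equations in Musielak-Orlicz spaces, arXiv preprint, 2023.

\bibitem{Alber} H.-D.~Alber, \emph{Materials with Memory}, Lecture Notes in
Math.\ 1682, Springer, 1998.

\bibitem{AC1} H.-D.~Alber and K.~Che{\l}mi\'nski, Quasistatic problems in
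viscoplasticity theory I: Models with linear hardening, \emph{Oper. Theory Adv.
Appl.} 147 (2004), 105--129.

\bibitem{AC2} H.-D.~Alber and K.~Che{\l}mi\'nski, Quasistatic problems in
viscoplasticity theory II: Models with nonlinear hardening, \emph{Math. Models
Methods Appl. Sci.} 17 (2007), 189--213.

\bibitem{Balder} E.~J.~Balder, Lectures on Young measure theory and its
applications in economics, \emph{Rend. Istit. Mat. Univ. Trieste} 31 (2000),
suppl.~1, 1--69.

\bibitem{BDF} D.~Breit, L.~Diening and M.~Fuchs, Solenoidal Lipschitz truncation
and applications in fluid mechanics, \emph{J. Differential Equations} 253
(2012), 1910--1942.

\bibitem{BKA} S.~B.~Brown, K.~H.~Kim and L.~Anand, An internal variable
constitutive model for hot working of metals, \emph{Int. J. Plasticity} 5
(1989), 95--130.

\bibitem{Chaboche} J.-L.~Chaboche, A review of some plasticity and
viscoplasticity constitutive theories, \emph{Int. J. Plasticity} 24 (2008),
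1642--1693.

\bibitem{Ch01} K.~Che{\l}mi\'nski, Coercive approximation of viscoplasticity and
plasticity, \emph{Asymptot. Anal.} 26 (2001), 105--133.

\bibitem{Ch03} K.~Che{\l}mi\'nski, Mathematical analysis of the
Armstrong--Frederick model from the theory of inelastic deformations of metals.
First results and open problems, \emph{Contin. Mech. Thermodyn.} 15 (2003),
221--245.

\bibitem{CG} K.~Che{\l}mi\'nski and P.~Gwiazda, On the model of Bodner--Partom
with nonhomogeneous boundary data, \emph{Math. Nachr.} 214 (2000), 5--23.

\bibitem{CNO} K.~Che{\l}mi\'nski, P.~Neff and S.~Owczarek, The
Armstrong--Frederick cyclic hardening plasticity model with Cosserat effects,
\emph{J. Differential Equations} 256 (2014), 3497--3523.

\bibitem{DDMM} G.~Dal Maso, A.~DeSimone, M.~G.~Mora and M.~Morini,
Time-dependent systems of generalized Young measures, \emph{Netw. Heterog.
Media} 2 (2007), 1--36.

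\bibitem{DL} G.~Duvaut and J.-L.~Lions, \emph{Inequalities in Mechanics and
Physics}, Springer, 1976.

\bibitem{Ebobisse} F.~Ebobisse, Lusin-type approximation of BD functions,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 697--705.

\bibitem{FMP} I.~Fonseca, S.~M\"uller and P.~Pedregal, Analysis of concentration
and oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} 29
(1998), 736--756.

\bibitem{FS} G.~A.~Francfort and U.~Stefanelli, Quasi-static evolution for the
Armstrong--Frederick hardening-plasticity model, \emph{Appl. Math. Res. Express}
(2013), 297--344.

\bibitem{FD} G.~Friesecke and G.~Dolzmann, Implicit time discretization and
global existence for a quasi-linear evolution equation with nonconvex energy,
\emph{SIAM J. Math. Anal.} 28 (1997), 363--380.

\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

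\bibitem{IS} I.~R.~Ionescu and M.~Sofonea, \emph{Functional and Numerical
Methods in Viscoplasticity}, Oxford University Press, 1993.

\bibitem{Klawe} F.~Z.~Klawe, Thermo-visco-elasticity for models with growth
conditions in Orlicz spaces, \emph{Topol. Methods Nonlinear Anal.} 47 (2016),
457--497.

\bibitem{LM} P.-L.~Lions and N.~Masmoudi, Global solutions for some Oldroyd
models of non-Newtonian flows, \emph{Chinese Ann. Math. Ser. B} 21 (2000),
131--146.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Suquet} P.-M.~Suquet, Evolution problems for a class of dissipative
materials, \emph{Quart. Appl. Math.} 38 (1981), 391--414.

\bibitem{Temam} R.~Temam, \emph{Mathematical Problems in Plasticity},
Gauthier-Villars, 1985.

\end{thebibliography}

\end{document}
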